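\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Cy}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\cc}{\mathsf c}
\newcommand{\dd}{\mathsf d}
\newcommand{\aFS}{\alpha_{\rm FS}}
\newcommand{\as}{\alpha_{\rm sym}}
\newcommand{\al}{\alpha_{\rm lin}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$~\textsc{Step #1.}}

\begin{document}

\title[Extinction for weighted fast diffusion]{Extinction for weighted fast diffusion equations:\\ symmetry up to the Felli--Schneider curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K55, 35B40, 35B06; Secondary: 35B50, 35C06, 26D10.}
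\keywords{Fast diffusion equation, Caffarelli--Kohn--Nirenberg weights, extinction, anomalous exponents, relative error, symmetry breaking, two-point maximum principle.}

\begin{abstract}
Below the critical exponent $m_c$, rapidly decaying solutions of the fast diffusion equation with Caffarelli--Kohn--Nirenberg weights vanish in finite time, and they are not described by Barenblatt profiles. We study their extinction in dimension $d\ge3$, with no symmetry assumption on the data. If the weights lie in the Felli--Schneider symmetry range, then for every $m$ between the Sobolev exponent $m_s$ and $m_c$ all these solutions converge, uniformly in relative error, to a radial self-similar solution of the second kind. For all other weights this statement is false. Convergence also holds in an explicit region with $m\le m_s$. The main tool is a two-point estimate for the logarithm of the solution, which replaces the Aleksandrov reflection principle and reaches the Felli--Schneider curve. It also gives a proof by the maximum principle alone of the rigidity theorem of Dolbeault, Esteban and Loss in the open symmetry range.
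\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

We study nonnegative solutions of the \emph{weighted fast diffusion equation}
\begin{equation}\label{FD}
u_t=|x|^\gamma\,\nabla\cdot\big(|x|^{-\beta}\,\nabla u^m\big)\,,\quad(t,x)\in\R^+\times\R^d\,.
\end{equation}
Up to a constant factor in time, this is the equation of Bonforte, Dolbeault, Muratori and Nazaret~\cite{BDMN1,BDMN2}. We keep their range of weights and assume throughout that
\begin{equation}\label{param}
d\ge3\,,\quad\gamma<d\,,\quad\gamma-2<\beta<\tfrac{d-2}d\,\gamma\,.
\end{equation}
In terms of
\[
\alpha:=1+\frac{\beta-\gamma}2\quad\mbox{and}\quad n:=\frac{d-\gamma}\alpha\,,
\]
the conditions on the weights read $\alpha>0$ and $n>d$. The number $n$ acts as a dimension and determines two exponents,
\[
m_s:=\frac{n-2}{n+2}<m_c:=\frac{n-2}n\,.
\]

It is shown in~\cite{BDMN2} that solutions trapped between two Barenblatt profiles converge in relative error to a Barenblatt profile, under a relative mass condition. When $m<m_c$, trapping forces the datum to behave like a positive multiple of $|x|^{-2\alpha/(1-m)}$ at infinity. It excludes, for instance, every compactly supported datum. We deal here with all bounded data that decay faster:
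\begin{equation}\label{H}
0\le u_0\in\mathrm L^\infty(\R^d)\,,\quad u_0\not\equiv0\,,\quad\lim_{|x|\to\infty}|x|^{\frac{2\alpha}{1-m}}\,u_0(x)=0\,.
\end{equation}
For $m<m_c$ the solution vanishes at a finite time $T=T(u_0)$. The natural candidates for its behaviour near $T$ are the radial \emph{self-similar solutions of the second kind}
\begin{equation}\label{U}
U_\lambda(t,x)=\Big(\frac{T-t}{R(t)^{2\alpha}}\Big)^{\frac1{1-m}}\,\mathfrak P\Big(\frac{|x|}{R(t)}\Big)\,,\quad R(t)=e^\lambda\,(T-t)^{-\cc}\,,\quad\lambda\in\R\,.
\end{equation}
Here $\mathfrak P(0)=1$, and $\mathfrak P(r)$ decays like $r^{-(d-2-\beta)/m}$. No conservation law determines the \emph{anomalous exponent} $\cc$. It solves a nonlinear eigenvalue problem and has the sign of $m-m_s$, so that $U_\lambda$ spreads if $m>m_s$ and concentrates at the origin if $m<m_s$. Without weights, these solutions were found by King~\cite{King} and by Peletier and Zhang~\cite{PZ}. We recall their construction in Section~\ref{Sec:Pulse}.

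The question is whether $U_\lambda$ attracts non-radial solutions. For the optimal functions of the Caffarelli--Kohn--Nirenberg inequalities associated with~\eqref{FD}, symmetry holds if and only if
\[
\alpha\le\aFS:=\sqrt{\frac{d-1}{n-1}}\,,
\]
see~\cite{FS,DEL,BDMN1,DELM}. The equation $\alpha=\aFS$ defines the \emph{Felli--Schneider curve}, which is $\beta=d-2-\sqrt{(d-\gamma)^2-4\,(d-1)}$ with $\gamma<0$. In the setting of~\cite{BDMN2}, crossing this curve changes the rates, but the limit stays radial. We shall see that at extinction the curve decides the shape of the solution itself.

Let $n_m:=2\,\frac{1+m}{1-m}$. Then $n_m>d$ means $m>\frac{d-2}{d+2}$, and $n_m>n$ means $m>m_s$. Define $\as(m)>0$ by
\begin{equation}\label{asym}
\as(m)^2:=\sup_{d\le N<n_m}\ \frac{d-1}{N-1}\left(1+\frac{(N-n)^2}{(N-2)\,(n_m-N)}\right)^{-1}.
\end{equation}
If $m=m_s$, the expression to be maximized is $\frac{(d-1)(N-2)}{(N-1)(n-2)}$. If $m>m_s$, it takes the value $\aFS^2$ at $N=n$, with a negative derivative. Hence
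\begin{equation}\label{asymFS}
\as(m_s)=\aFS\quad\mbox{and}\quad\as(m)>\aFS\quad\forall\,m\in(m_s,m_c)\,.
\end{equation}
Our main result is the following.

\begin{Thm}[Convergence in relative error]\label{Thm:Main}
Assume~\eqref{param}, $\frac{d-2}{d+2}<m<m_c$ and $\alpha<\as(m)$. Let $u$ solve~\eqref{FD} with a datum satisfying~\eqref{H}, and let $T$ be its extinction time. Then there is a $\lambda\in\R$ such that
\begin{equation}\label{CRE}
\lim_{t\to T^-}\Big\|\frac{u(t)}{U_\lambda(t)}-1\Big\|_{\mathrm L^\infty(\R^d)}=0\,.
\end{equation}
\end{Thm}

Some restriction on $\alpha$ is necessary for every $m$. We write $\bar x=(-x_1,x_2,\dots,x_d)$.

\begin{Thm}[Symmetry breaking]\label{Thm:Break}
Assume~\eqref{param} and $0<m<m_c$. There is a finite number $\al(m)$, depending only on $d$, $n$ and $m$, with
\[
\al(m_s)=\aFS\quad\mbox{and}\quad\limsup_{m\to m_s^+}\al(m)\le\aFS\,,
\]
such that the following holds when $\alpha>\al(m)$. If $u_0$ satisfies~\eqref{H} and $u_0(x)\ge u_0(\bar x)$ for $x_1>0$, with strict inequality on a set of positive measure, then~\eqref{CRE} fails for every $\lambda$.
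\end{Thm}

Together with~\eqref{asymFS}, the two theorems give a sharp criterion.

\begin{Cor}\label{Cor:FS}
Assume~\eqref{param}. The convergence~\eqref{CRE} holds for every $m\in(m_s,m_c)$ and every datum satisfying~\eqref{H} if and only if $\alpha\le\aFS$. For $m=m_s$, it holds for all such data if $\alpha<\aFS$, and fails for some of them if $\alpha>\aFS$.
\end{Cor}

Let us describe the difficulty. Without weights, asymptotic symmetry is usually obtained by reflections across planes or spheres. With weights, such arguments cover only part of the symmetry range, already for the elliptic problem~\cite{CC}. The whole range was reached in~\cite{DEL,DELM} by integral identities which vanish on an explicit profile. When $m\ne m_s$, the profile $\mathfrak P$ is not explicit, and we know of no entropy for non-radial solutions in self-similar variables.

We use a pointwise estimate instead. On the cylinder $\R\times\Sp$, with $s=\log|x|$ and $\omega=x/|x|$, consider $\phi=u^{(m-1)/2}\,|x|^{-\alpha}$. We prove that the flow preserves inequalities of the form
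\begin{equation}\label{TwoIntro}
\frac{\big(\phi(s',\omega')-\phi(s,\omega)\big)^2}{2\,\phi(s,\omega)\,\phi(s',\omega')}\le A\,\big(\cosh(\nu\,(s'-s))-1\big)+\epsilon\,(1-\omega\cdot\omega')+\delta\,(1-\omega\cdot\omega')^2\,,
\end{equation}
where $\nu$ is fixed and $A$, $\delta$ are explicit functions of $\epsilon\in(0,\infty)$. At a positive time every solution satisfies~\eqref{TwoIntro} for some large $\epsilon$, and afterwards $\epsilon$ can be lowered like a power of $T-t$. For the Yamabe flow, the choice $\nu=1$, $A=1+\epsilon$, $\delta=0$ is a way of writing the method of moving spheres. With weights no reflection underlies~\eqref{TwoIntro}, and the corrections in $A$ and $\delta$ are what allow us to reach $\aFS$.

The solution is then almost radial. This does not yet give convergence, because scaling is a neutral direction and the solution could split into pieces at different scales. For radial solutions one can count intersections with $U_\lambda$. We show that the relevant intersection property survives the angular errors for \emph{almost every} $\lambda$, and this is enough.

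\medskip
We end this introduction with some references. Without weights, convergence to Barenblatt profiles for $m<m_c$ is studied in~\cite{BBDGV,DS}, and~\cite[Chapter~7]{Vaz} surveys the anomalous regime. Galaktionov and Peletier~\cite{GP} proved convergence to the self-similar solution of the second kind for radial solutions. Del Pino and S\'aez~\cite{dPS} removed the symmetry assumption for $m=\frac{d-2}{d+2}$, where the equation is the Yamabe flow. See also Ye~\cite{Ye} for gradient estimates by reflection, and~\cite{KY} for rates. According to~\cite{IMS}, this is the only exponent for which the assumption had been removed. For~\eqref{FD}, local estimates and the global Harnack principle for $m>m_c$ are due to Bonforte and Simonov~\cite{BS1,BS2}. We are not aware of earlier results on the extinction profile of non-radial solutions of~\eqref{FD} under~\eqref{H}.

On the elliptic side, the cylinder variables were used systematically by Catrina and Wang~\cite{CW}. Fan, Li and Zhang~\cite{FLZ} recently reached the Felli--Schneider curve for optimizers through an isoperimetric inequality. Doubling the variables and coupling the two points by a reflection is a classical technique, see~\cite{IL}. Its use to capture a sharp eigenvalue on a manifold is an idea that we take from Andrews and Clutterbuck~\cite{AC}. The family~\eqref{TwoIntro} appears to be new.

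Section~\ref{Sec:Prelim} contains the change of variables, the self-similar solutions and the basic bounds. In Section~\ref{Sec:Main} we establish the two-point estimate and prove Theorem~\ref{Thm:Main}. Section~\ref{Sec:Add} contains the proof of Theorem~\ref{Thm:Break}, a rigidity result and a list of the cases that we leave open. Regularity at the origin and at infinity is treated in an Appendix.

The letters $C$ and $c$ denote positive constants that may change from line to line, and $f\asymp g$ means $c\,g\le f\le C\,g$.

\section{Self-similar variables and basic estimates}\label{Sec:Prelim}

In this section $0<m<m_c$, and $\alpha>0$ is arbitrary.

\subsection{The equation on the cylinder}

Set
\[
p=\frac1m\,,\quad K=\frac1{1-m}\,,\quad\theta=\frac2{p-1}=\frac{n_m-2}2\,,\quad a=\alpha\,\theta\,,\quad b=\alpha\,(n-2-\theta)\,.
\]
The condition $m<m_c$ means $b>0$, and $a-b$ has the sign of $m-m_s$. We also set
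\[
\sigma=(p-1)\,\min\{a,b\}\quad\mbox{and}\quad E(s)=\min\{e^{as},e^{-bs}\}\,.
\]
On $\Cy=\R\times\Sp$, the function $v(t,s,\omega)=|x|^a\,u^m(t,x)$ solves
\begin{equation}\label{V}
\partial_tv^p=\LL v\,,\qquad\LL:=\partial_s^2+(b-a)\,\partial_s-a\,b+\Delta_\omega\,.
\end{equation}
Both $e^{as}$ and $e^{-bs}$ are stationary solutions. The reflection $s\mapsto-s$ exchanges $a$ and $b$, so the two ends of $\Cy$ play the same role. If $T$ is the extinction time, we put $\tau=-\log(T-t)$ and $z=(T-t)^{-1/(p-1)}\,v$. Then
\begin{equation}\label{Z}
\partial_\tau z^p=\LL z+K\,z^p\,.
\end{equation}
The only positive constant solution of~\eqref{Z} is $z_*=(a\,b/K)^{1/(p-1)}$.

\subsection{The self-similar solutions}\label{Sec:Pulse}

In these variables $U_\lambda$ is a travelling pulse,
\[
Z_\lambda(\tau,s)=Z(s-\cc\,\tau-\lambda)\,,\qquad\mathfrak P(r)=\big(r^{-a}\,Z(\log r)\big)^p\,,
\]
where
\begin{equation}\label{ODE}
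Z''+\big(b-a+\cc\,p\,Z^{p-1}\big)\,Z'-a\,b\,Z+K\,Z^p=0\,,\quad Z>0\,,\quad Z(\pm\infty)=0\,.
\end{equation}
The parameter $\alpha$ enters~\eqref{ODE} only through a scaling. The next lemma is essentially the result of~\cite{PZ}. We include a short proof because $n$ need not be an integer.

\begin{Lem}\label{Lem:Pulse}
Problem~\eqref{ODE} has a solution for exactly one $\cc$, which has the sign of $a-b$. The solution is unique under the normalization $Z\sim e^{as}$ at $-\infty$. The function $\Gamma=\log Z$ has bounded first and second derivatives and a single critical point $s_*$, with $\Gamma''(s_*)<0$. Moreover,
\[
\Gamma'=a+O(e^{\sigma s})\ \mbox{ as }s\to-\infty\,,\qquad\Gamma'=-\,b+O(e^{-\sigma s})\ \mbox{ as }s\to+\infty\,.
\]
As $m\to m_s^+$, we have $\cc\to0$, and $Z$ converges in $C^1_{\rm loc}$ to the solution for $m=m_s$.
\end{Lem}

\begin{proof}
By reflection we may assume $a\ge b$. In the variables $(Z,Z'+\cc\,Z^p)$ the equation is a $C^1$ planar system with a saddle at the origin. We follow the unstable orbit $Z\sim e^{as}$. Along it, $q=Z'/Z$ satisfies
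\begin{equation}\label{Ricc}
q'=-\,(q-a)\,(q+b)-(K+\cc\,p\,q)\,Z^{p-1}\,.
\end{equation}
For $\cc\ge0$ this prevents $Z$ from increasing to $+\infty$. Three cases remain:
\begin{enumerate}
\item[(i)] $Z$ increases, then decreases and vanishes at a finite $s$;
\item[(ii)] $Z$ reaches a positive local minimum, or is eventually monotone with limit $z_*$;
\item[(iii)] $Z$ increases, then decreases to $0$ as $s\to+\infty$.
\end{enumerate}
Cases (i) and (ii) are stable under small changes of the parameters. Indeed, zeros and critical points are nondegenerate, and a monotone approach to $z_*$ is possible only if $z_*$ is a stable node.

Consider the energy $\frac12Z'^2-\frac{ab}2Z^2+\frac K{p+1}Z^{p+1}$. If $a=b$, it is conserved for $\cc=0$, which gives (iii), and it decreases for $\cc>0$, which gives (ii). If $a>b$, it increases for $\cc=0$, which gives~(i). If $\cc>K/(p\,b)$, then~\eqref{Ricc} keeps $q$ above $-K/(\cc\,p)>-\,b$, which gives (ii). Hence, for $a>b$, some $\cc>0$ gives (iii). The stability of (ii) shows that this $\cc$ can be taken arbitrarily small as $m\to m_s^+$.

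An orbit that passes through a positive local minimum is trapped by its own previous arcs. Every solution of~\eqref{ODE} is therefore of type (iii). On each of its two branches, view $w=|Z'|$ as a function of $Z$. Then
\[
\frac{dw}{dZ}=\frac{a\,b\,Z-K\,Z^p}w\mp\big(b-a+\cc\,p\,Z^{p-1}\big)\,,
\]
with the upper sign on the increasing branch. Raising $\cc$ strictly lowers the increasing branch and strictly raises the decreasing one, so they meet on $\{w=0\}$ for only one value of $\cc$. The asymptotics follow from~\eqref{Ricc}.
\end{proof}

\subsection{Existence, comparison and tails}\label{Sec:Basic}

By the solution of~\eqref{FD} we mean the increasing limit, as $j\to\infty$, of the solutions of the homogeneous Dirichlet problems on the annuli $\{|s|<j\}$. Since the origin has zero capacity for $n>2$, this is the solution constructed by approximation in~\cite[Section~2.2]{BDMN2}. We use the following standard facts, see~\cite{HP,Vaz,DGV}. The solution is bounded, continuous for $t>0$ and $x\ne0$, and smooth where it is positive. It lies below any nonnegative supersolution that dominates it on the parabolic boundary. It also satisfies the B\'enilan--Crandall inequality~\cite{BC},
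\begin{equation}\label{BC}
\LL v=\partial_tv^p\le\frac Kt\,v^p\,.
\end{equation}

\begin{Prop}\label{Prop:Tails}
Under~\eqref{H}, the extinction time $T$ is finite, and $v$ is positive and smooth on $(0,T)\times\Cy$. For every $t_0>0$ there is a $C$ such that $v\le C\,E$ for all $t\ge t_0$. On compact subintervals of $(0,T)$ we have $v\asymp E$. Finally, $\sup_\Cy z(\tau)\ge z_*$ for all $\tau$.
\end{Prop}

\begin{proof}
Comparison with the solutions $z_*\,(T_1-t)_+^{1/(p-1)}$ of~\eqref{V} shows that $T<\infty$ and gives the last assertion. By~\eqref{BC} and the strong maximum principle, $v(t)$ is either positive or identically zero. Since $u$ is bounded, $v\le C\,e^{as}$.

Fix $\iota>0$. By~\eqref{H}, $v(0)$ lies below a stationary supersolution $\iota/2+C\,e^{-bs}$. Thus $v\le\iota$ for all $t$ and all $s\ge s_0$, for some $s_0$. Translate so that $s_0=0$. Take $k>\max\{1,1/(p-1)\}$ and $b'=b\,(p-1/k)>b$, and set
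\[
\bar v=\iota\,\big(\chi+2\,e^{-bs}-e^{-b's}\big)\,,\quad\chi(t)=(1-t/t_0)^k\,.
\]
For $s\ge0$ and $t\le t_0$ we have $-\LL\bar v\ge c\,\iota\,(\chi+e^{-b's})$, while
\[
|\partial_t\bar v^p|\le C\,\iota^p\,(\chi+e^{-bs})^{p-1/k}\le C\,\iota^p\,(\chi+e^{-b's})\,.
\]
So $\bar v$ is a supersolution when $\iota$ is small, and $\bar v\ge\iota$ on the parabolic boundary. This gives $v(t_0)\le C\,e^{-bs}$, and the bound persists for $t\ge t_0$.

Now~\eqref{BC} yields $\LL v\le C\,e^{-\sigma|s|}\,v$. For large $s$, the function $e^{-bs}+e^{-(b+\sigma/2)s}$ satisfies the opposite inequality. The elliptic maximum principle gives $v\ge c\,e^{-bs}$ there. The other end is treated in the same way.
\end{proof}

Once $v\asymp E$, the behaviour at the ends is regular. The following statement is proved in the Appendix. Gradients refer to the product metric of $\Cy$.

\begin{Prop}\label{Prop:Ends}
Let $v$ solve~\eqref{V} on an open time interval $I$, with $C_0^{-1}\le v/E\le C_0$. On each compact interval $I'\subset I$, the function $v/E$ extends continuously to $s=\pm\infty$, with values there that do not depend on $\omega$, and
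\[
|\nabla\log(v/E)|\le C\,e^{-c|s|}\quad(s\ne0)\,,\qquad|\nabla^2\log v|\le C\,.
\]
The constants and the modulus of continuity of $v/E$ depend only on $C_0$, $I$, $I'$ and the parameters.
\end{Prop}

The same result holds for~\eqref{Z}, by the change of variables. From now on all comparisons are classical. Let $z\asymp E$ solve~\eqref{Z} on a compact time interval, and let $\bar Z\asymp E$ be a supersolution with $|\bar Z_\tau|\le C\,\bar Z$. Then $h=z-\bar Z$ tends to zero at both ends and satisfies
\begin{equation}\label{MP}
p\,z^{p-1}\,h_\tau\le\LL h+C\,z^{p-1}\,|h|\,.
\end{equation}
For large $C'$, the function $e^{-C'\tau}h$ cannot have a positive local maximum after the initial time. The same remark applies to subsolutions and to~\eqref{V}.

\begin{Lem}\label{Lem:Cross}
Under~\eqref{H}, for all $\lambda$ and all $\tau>-\log T$, we have $\inf_\Cy z/Z_\lambda\le1\le\sup_\Cy z/Z_\lambda$.
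\end{Lem}

\begin{proof}
Let $V$ be the solution of~\eqref{V} that corresponds to $Z_\lambda$. For $k>0$, the function $k\,V(t_1+k^{1-p}(t-t_1))$ solves~\eqref{V} and vanishes at time $t_1+k^{p-1}(T-t_1)$. By comparison, $v(t_1)\ge k\,V(t_1)$ is impossible if $k>1$, and $v(t_1)\le k\,V(t_1)$ is impossible if $k<1$.
\end{proof}

\section{Asymptotic symmetry and relative uniform convergence}\label{Sec:Main}

In this section the parameters are as in Theorem~\ref{Thm:Main}. We first show that the angular oscillation of $\log z$ decays exponentially in $\tau$. We then deduce that $z/Z_\lambda\to1$ for some $\lambda$.

\subsection{The two-point estimate: asymptotic symmetry}\label{Sec:Two}

\subsubsection*{\bf a) The equation for the logarithm}

The function $f=-\frac1\theta\log z$ solves
\begin{equation}\label{f}
p\,f_\tau=e^{2f}\,\Big[\Delta f-\theta\,|\nabla_\omega f|^2+\Pi(f_s)\Big]-\frac K\theta\,,\qquad\Pi(q):=-\,\theta\,q^2+(b-a)\,q+\frac{a\,b}\theta\,,
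\end{equation}
where $\Delta=\partial_s^2+\Delta_\omega$. Choose $N\in[d,n_m)$ for which the expression in~\eqref{asym} exceeds $\alpha^2$, and set
\[
\vartheta=\frac{N-2}2<\theta\,,\qquad\kappa=\frac{N-1}{d-1}\ge1\,,\qquad\nu=\kappa^{-1/2}\,.
\]
Then
\[
\max_{q\in\R}\big(\Pi(q)+\vartheta\,q^2\big)=\frac{a\,b}\theta+\frac{(a-b)^2}{4\,(\theta-\vartheta)}=\alpha^2\,\vartheta\left(1+\frac{(N-n)^2}{(N-2)\,(n_m-N)}\right)<\vartheta\,\nu^2\,.
\]
Hence there is a $c_0>0$ such that
\begin{equation}\label{slack}
\Pi(q)\le\vartheta\,(\nu^2-q^2)-c_0\quad\forall\,q\in\R\,.
\end{equation}
This is the only place where $\alpha<\as(m)$ is used. Evaluating~\eqref{slack} at the zeros $-a/\theta$ and $b/\theta$ of $\Pi$, we obtain
\begin{equation}\label{slopes}
\nu':=\max\{a,b\}/\theta<\nu\,.
\end{equation}

\subsubsection*{\bf b) A family of moduli of continuity}

Let $\mu=\kappa-1\ge0$ and $\rho=\mu/(2\,\vartheta)$. Since $1+2\,\vartheta=(d-1)\,\kappa$ and $d\ge3$,
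\begin{equation}\label{rel}
(d-2)\,\kappa=2\,\vartheta-\mu\,,\qquad2\,\vartheta\ge1+2\,\mu\,,\qquad\rho\le\tfrac12\,.
\end{equation}
For $\epsilon>0$ we define
\[
\delta=\frac{\rho^2\,\epsilon^2}{1+\epsilon}\le\frac\epsilon4\quad\mbox{and}\quad A=1+(1+\mu\,\rho)\,\epsilon+4\,\delta\,.
\]
For $(\ell,\varphi)\in\R^2$, with $y=1-\cos\varphi$, we define $\Omega=\Omega_\epsilon(\ell,\varphi)\ge0$ by
\begin{equation}\label{G}
\cosh\Omega=G:=1+A\,(\cosh\ell-1)+\epsilon\,y+\delta\,y^2\,.
\end{equation}
Where $G>1$, the function $\Omega$ is smooth in $(\ell,y)$. There we consider the quadratic form
\[
H=\begin{pmatrix}\Omega_{\ell\ell}&\sqrt\kappa\,\Omega_{\ell\varphi}\\ \sqrt\kappa\,\Omega_{\ell\varphi}&\kappa\,\Omega_{\varphi\varphi}\end{pmatrix}
\]
and, for a unit vector $\mathbf n\in\R^2$, the quantity
\begin{multline*}
\mathcal S(\mathbf n)=(G+1)\,H(\mathbf n,\mathbf n)+(G-1)\,H(\mathbf n^\perp,\mathbf n^\perp)\\
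+(d-2)\,\kappa\,(G\cos\varphi-1)\,\Omega_y+\vartheta\,\sinh\Omega\,\big(1-\Omega_\ell^2-\kappa\,\Omega_\varphi^2\big)\,.
\end{multline*}
The following algebraic fact is the core of the paper.

\begin{Lem}\label{Lem:Key}
For every $\epsilon>0$ and at every point where $G>1$, there is a unit vector $\mathbf n$ such that $\mathcal S(\mathbf n)\le0$.
\end{Lem}

\begin{proof}
\step1 \emph{Reduction to a determinant.} Put $S=\sinh\Omega$, so that $S^2=G^2-1$, and
\begin{gather*}
X=A\,(\cosh\ell-1)\,,\quad\bar X=X+2\,A\,,\quad B=G_y=\epsilon+2\,\delta\,y\,,\quad Y=B\,y\,,\quad\bar Y=B\,(2-y)\,,\\
W=\delta\,y^2\,,\qquad D=A-1-B=\mu\,\rho\,\epsilon+2\,\delta\,(2-y)\,.
\end{gather*}
All these quantities are nonnegative, and
\begin{equation}\label{Gpm}
G-1=X+Y-W\,,\quad G+1=\bar X-\bar Y-2\,D-W\,,\quad G_\ell^2=X\bar X\,,\quad G_\varphi^2=Y\bar Y\,.
\end{equation}
From $S\,\nabla^2\Omega=\nabla^2G-G\,S^{-2}\,\nabla G\otimes\nabla G$ we find
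\[
S\,\Omega_{\ell\ell}=M_1\,,\quad S\,\Omega_{\varphi\varphi}=M_2+2\,\delta\sin^2\varphi\,,\quad(S\,\Omega_{\ell\varphi})^2=\frac{G^2}{S^4}\,X\bar X\,Y\bar Y\,,
\]
where
\[
M_1=\frac{\bar X+X}2-\frac{G\,X\bar X}{S^2}\quad\mbox{and}\quad M_2=\frac{\bar Y-Y}2-\frac{G\,Y\bar Y}{S^2}\,.
\]
Let $P=B\,(G\cos\varphi-1)=\frac12\big[(G-1)\,\bar Y-(G+1)\,Y\big]$. Expanding gives
\[
S^2-X\bar X-Y\bar Y=-\,2\,P-2\,Q\,,\qquad Q:=X\,(D+W)+W\,\big(1+B-\tfrac12\,W\big)\,.
\]
By~\eqref{rel}, the last two terms of $S\,\mathcal S(\mathbf n)$ therefore add up to
\[
R:=-\,\mu\,P-2\,\vartheta\,Q-\vartheta\,\mu\,Y\bar Y\,.
\]
With $\mathbf n=(n_1,n_2)$ we obtain
\[
S\,\mathcal S(\mathbf n)=J_1\,n_1^2+4\,\sqrt\kappa\,S\,\Omega_{\ell\varphi}\,n_1\,n_2+J_2\,n_2^2\,,
\]
where
\begin{align*}
J_1&=(G+1)\,M_1+\kappa\,(G-1)\,(M_2+2\,\delta\sin^2\varphi)+R\,,\\
J_2&=(G-1)\,M_1+\kappa\,(G+1)\,(M_2+2\,\delta\sin^2\varphi)+R\,.
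\end{align*}
We must show that this form is not positive definite. It suffices to prove that, if $J_1>0$ and $J_2>0$, then
\begin{equation}\label{det}
J_1\,J_2\le\frac{4\,\kappa\,G^2}{S^4}\,X\bar X\,Y\bar Y\,.
\end{equation}

\step2 \emph{Bounds on $J_1$ and $J_2$.} Let $\Sigma=D\,(Y-W)-X\,(D+W)-W\,(1+\bar Y)$. The following four identities are checked by substituting~\eqref{Gpm}:
\begin{align*}
(G+1)\,M_1+P-Y\bar Y&=\frac{\bar X\,(Y-W)}{G-1}+\Sigma\,,\\
(G-1)\,M_2-P+Y\bar Y&=\frac{(\bar X-2\,D-W)\,Y}{G+1}\,,\\
(G-1)\,M_1+P-Y\bar Y&=\frac{X\,(\bar Y+2\,D+W)}{G+1}+\Sigma\,,\\
(G+1)\,M_2-P+Y\bar Y&=\frac{(X-W)\,\bar Y}{G-1}\,.
\end{align*}
Add $\kappa$ times the second to the first, and $\kappa$ times the fourth to the third. Using $\frac{2D+W}{G+1}\le D+W$ and dropping nonpositive terms, we get
\begin{equation}\label{J}
J_1\le g_1\,\bar X\,Y+\mathcal E\quad\mbox{and}\quad J_2\le g_2\,X\,\bar Y+\mathcal E\,,
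\end{equation}
where $g_1=\frac1{G-1}+\frac\kappa{G+1}$, $g_2=\frac1{G+1}+\frac\kappa{G-1}$ and
\[
\mathcal E=D\,(Y-W)+2\,\kappa\,\delta\,(G+1)\sin^2\varphi-\mu\,(1+\vartheta)\,Y\bar Y-2\,\vartheta\,Q\,.
\]
Now
\[
g_1\,g_2=\frac{4\,\kappa\,G^2}{S^4}+\frac{\mu^2}{S^2}\quad\mbox{and}\quad g_1\ge\frac2{S^2}\,,\quad\mbox{so that}\quad g_1\,\Big(g_2-\frac{\mu^2}2\Big)\le\frac{4\,\kappa\,G^2}{S^4}\,.
\]
Thus~\eqref{det} follows from~\eqref{J} as soon as
\begin{equation}\label{E}
\mathcal E\le-\,\tfrac12\,\mu^2\,X\,\bar Y\,.
\end{equation}

\step3 \emph{Proof of~\eqref{E}.} Write $\mathcal E=\mathcal E_0+X\,\mathcal E_1$, where $\mathcal E_0$ and $\mathcal E_1$ do not depend on $X$. We have
\[
D+W=\mu\,\rho\,\epsilon+\delta\,(4-2\,y+y^2)\ge\mu\,\rho\,\epsilon+3\,\delta\,.
\]
Also $\kappa\le2\,\vartheta$ by~\eqref{rel}, and $\bar Y\le2\,\epsilon$ because $4\,\delta\le\epsilon$. Hence
\[
\mathcal E_1=2\,\kappa\,\delta\sin^2\varphi-2\,\vartheta\,(D+W)\le-\,2\,\vartheta\,\mu\,\rho\,\epsilon=-\,\mu^2\,\epsilon\le-\,\tfrac12\,\mu^2\,\bar Y\,.
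\]
It remains to show that $\mathcal E_0\le0$. Let $\bar\epsilon=\epsilon+\delta\,y$, so that $Y-W=\bar\epsilon\,y$ and $\epsilon\le\bar\epsilon\le\min\{B,2\,\epsilon\}$. Then
\[
\mathcal E_0=\mu\,\rho\,\epsilon\,\bar\epsilon\,y-2\,\vartheta\,W\big(1+B-\tfrac12W\big)+\Big[2\,\delta\,\bar\epsilon+2\,\kappa\,\delta\,(2+\bar\epsilon\,y)-\mu\,(1+\vartheta)\,B^2\Big]\sin^2\varphi\,.
\]
In the first term we write $y=\frac12\,y^2+\frac12\sin^2\varphi$. The part with $y^2$ is absorbed by the second term, since
\[
2\,\vartheta\,W\big(1+B-\tfrac12W\big)\ge2\,\vartheta\,\delta\,(1+\epsilon)\,y^2=\mu\,\rho\,\epsilon^2\,y^2\ge\tfrac12\,\mu\,\rho\,\epsilon\,\bar\epsilon\,y^2\,.
\]
Next, $\delta\,(1+\bar\epsilon)\le\rho^2\,\epsilon\,\bar\epsilon\le\rho^2B^2$. Therefore
\[
\mathcal E_0\le\mu\,B^2\sin^2\varphi\,\left[\frac\rho2+\frac{(6+4\,\mu)\,\mu}{(2\,\vartheta)^2}-1-\vartheta\right].
\]
By~\eqref{rel} and the inequality $(6+4\,\mu)\,\mu\le\frac98\,(1+2\,\mu)^2$, the bracket is at most $\frac14+\frac98-\frac32<0$.
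\end{proof}

\subsubsection*{\bf c) The maximum principle for two points}

For $\xi=(s,\omega)$ and $\xi'=(s',\omega')$ in $\Cy$, we write $\Omega_\epsilon(\xi,\xi')$ for the value of~\eqref{G} at $\ell=\nu\,(s'-s)$ and $\cos\varphi=\omega\cdot\omega'$. This function is smooth off the diagonal, including at antipodal points.

\begin{Prop}\label{Prop:Two}
Let $z$ solve~\eqref{Z} on an open interval containing $[\tau_0,\infty)$, with $z\asymp E$ on compact subintervals. There is an $\epsilon_0>0$ with the following property. Assume that $\eta=0$, or that $0<2\,p\,\eta<c_0\inf_{\tau\ge\tau_0}\inf_\Cy z^{1-p}$. Then
\begin{equation}\label{Two}
f(\tau,\xi')-f(\tau,\xi)\le\Omega_{\epsilon(\tau)}(\xi,\xi')\,,\quad\epsilon(\tau)=\epsilon_0\,e^{-2\eta(\tau-\tau_0)}\,,\quad\forall\,\tau\ge\tau_0\,,\ \forall\,\xi,\xi'\in\Cy\,.
\end{equation}
\end{Prop}

\begin{proof}
Write $L=f(\tau,\xi')-f(\tau,\xi)$. We work on a compact interval $[\tau_0,\tau_1]$, and $C$ and $c$ may depend on it.

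\step1 \emph{The initial time.} By Proposition~\ref{Prop:Ends}, $f$ is Lipschitz in $\xi$ and
\begin{equation}\label{far}
L\le\nu'\,|s'-s|+C\,.
\end{equation}
By~\eqref{slopes}, this gives $\cosh L-1\le C\,(\cosh\ell-1+y)$ at time $\tau_0$. So~\eqref{Two} holds at $\tau_0$ if $\epsilon_0$ is large.

\step2 \emph{A contact point.} Suppose that~\eqref{Two} fails before $\tau_1$, and let $\iota>0$ be small. Since $\Omega\ge|\ell|$, \eqref{slopes} and~\eqref{far} show that $|\ell|\le C$ wherever $L\ge\Omega$. If $|\ell|\le C$ and $|s|\to\infty$, Proposition~\ref{Prop:Ends} gives $L\le|\ell|+o(1)$. The set $\{L\ge\Omega+\iota\}$ is therefore compact. So there is a first time $\tau>\tau_0$ at which the maximum of $L-\Omega$ equals $\iota$, and this maximum is attained at a pair $\xi\ne\xi'$.

We claim that, at this pair,
\begin{equation}\label{iota}
\iota\le C\,\Omega^2\,.
\end{equation}
We may assume that the distance $r$ from $\xi$ to $\xi'$ is small, so that $\Omega\asymp r$. Let $(\xi_x)_{x\in[0,1]}$ be the geodesic from $\xi$ to $\xi'$, and let $w(x)=f(\tau,\xi_x)-f(\tau,\xi)-\Omega(\xi,\xi_x)$. The Hessian of $f$ is bounded, and $\Omega$ is smooth along each ray issued from the diagonal, uniformly in the direction. Thus $|w''|\le C\,r^2$. Since $w(0)=0$, $w(1)=\iota$ and $w'(1)=0$, we get~\eqref{iota}.

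\step3 \emph{The contradiction.} The first order conditions give $f_s=\nu\,\Omega_\ell$ and $|\nabla_\omega f|=|\Omega_\varphi|$, both at $\xi$ and at $\xi'$.

Take a great circle through $\omega$ and $\omega'$. Its product with $\R$ is a flat, totally geodesic surface containing both points. We view the vector $\mathbf n$ of Lemma~\ref{Lem:Key} as a unit vector of this surface. Let $\mathbf e_1,\dots,\mathbf e_{d-2}$ be orthonormal vectors of $\R^d$ normal to the plane of the circle. We move $(\xi,\xi')$ along geodesics with each of the $d$ pairs of velocities
\[
\big(-e^{-L/2}\,\mathbf n,\,e^{L/2}\,\mathbf n\big)\,,\qquad\big(e^{-L/2}\,\mathbf n^\perp,\,e^{L/2}\,\mathbf n^\perp\big)\,,\qquad\big(e^{-L/2}\,\mathbf e_i,\,e^{L/2}\,\mathbf e_i\big)\,.
\]
For the first two pairs, the squared relative speeds are $2\,(\cosh L+1)$ and $2\,(\cosh L-1)$. For the other pairs, $\ell$ is constant, $y'=0$ and $y''=2\,(\cosh L\cos\varphi-1)$ at the starting point. Adding the $d$ second order conditions, we obtain
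\begin{multline*}
\frac1{2\,\nu^2}\Big(e^L\,\Delta f(\xi')-e^{-L}\,\Delta f(\xi)\Big)\le(\cosh L+1)\,H(\mathbf n,\mathbf n)+(\cosh L-1)\,H(\mathbf n^\perp,\mathbf n^\perp)\\
+(d-2)\,\kappa\,(\cosh L\cos\varphi-1)\,\Omega_y\,.
\end{multline*}
By~\eqref{slack} and $\theta>\vartheta$, at both points we have
\[
-\,\theta\,|\nabla_\omega f|^2+\Pi(f_s)=-\,\theta\,\Omega_\varphi^2+\Pi(\nu\,\Omega_\ell)\le\nu^2\,\vartheta\,\big(1-\Omega_\ell^2-\kappa\,\Omega_\varphi^2\big)-c_0\,.
\]
We insert these bounds into the difference of the equations~\eqref{f} at $\xi'$ and $\xi$, and replace $L=\Omega+\iota$ by $\Omega$. Since $|H|+\Omega_y\le C/\Omega$ and $|\nabla\Omega|\le C$, the replacement costs at most $C\,\iota$, and $\iota\le C\sqrt\iota\,\Omega$ by~\eqref{iota}. For small $\iota$, Lemma~\ref{Lem:Key} gives
\[
\frac p2\,e^{-f(\xi)-f(\xi')}\,\partial_\tau L\le\nu^2\,\mathcal S(\mathbf n)-c_0\sinh\Omega+C\sqrt\iota\,\Omega\le-\,\frac{c_0}2\sinh\Omega\,.
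\]
On the other hand $\epsilon\,\partial_\epsilon G\le2\,(G-1)\le\sinh^2\Omega$. As $\tau$ is the first contact time,
\[
\partial_\tau L\ge\partial_\tau\Omega_{\epsilon(\tau)}\ge-\,2\,\eta\sinh\Omega\,.
\]
Since $e^{2f}=z^{1-p}$, the last two inequalities contradict the choice of $\eta$.
\end{proof}

\begin{Cor}[Asymptotic symmetry]\label{Cor:Sym}
Under the assumptions of Theorem~\ref{Thm:Main}, there are $C$, $\eta>0$ such that, for large $\tau$,
\[
z\le C\,,\qquad|\nabla\log z|\le C\,,\qquad\sup_{s\in\R}\ \osc_{\omega\in\Sp}\log z(\tau,s,\omega)\le C\,e^{-\eta\tau}\,.
\]
\end{Cor}

\begin{proof}
The gradient bound is Proposition~\ref{Prop:Two} with $\eta=0$. To bound $z$ we use the test functions of~\cite{HP}. Let $\chi(s)$ be a high power of a cut-off function, so that $|\LL^*\chi|\le C\,\chi^m$. By H\"older's inequality,
\[
\Big|\frac d{dt}\int_\Cy v^p\,\chi\Big|\le C\,\Big(\int_\Cy v^p\,\chi\Big)^m\,.
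\]
Integrating up to $T$ gives $\int_\Cy z^p\chi\le C$, uniformly over the translates of $\chi$. With the gradient bound, this shows that $z\le C$. We may now apply Proposition~\ref{Prop:Two} with some $\eta>0$, and we conclude because $\Omega_\epsilon(0,\varphi)\le C\sqrt\epsilon$.
\end{proof}

\subsection{Intersections with the pulses: convergence in relative error}\label{Sec:Sturm}

Let $\bar z(\tau,s)$ be the mean of $z$ over $\Sp$, let $g=\log\bar z$, and define
\[
F_\lambda(\tau,s)=g(\tau,s)-\Gamma(s-\cc\,\tau-\lambda)\,,\qquad\dd_\lambda(\tau)=\sup_{s<s'}\,\min\big\{-F_\lambda(\tau,s),\,F_\lambda(\tau,s')\big\}\,.
\]
By Proposition~\ref{Prop:Ends}, $F_\lambda(\tau,\cdot)$ is continuous on $[-\infty,+\infty]$. The inequality $\dd_\lambda\le0$ says that $F_\lambda$ never passes from negative to positive values. For radial solutions this property is preserved in time. We shall prove an approximate version for our solution.

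Averaging~\eqref{BC} over the sphere, and using $v^{p-1}=e^{-\tau}z^{p-1}$ and $v\le C\,E$, we find for large~$\tau$
\[
g_{ss}\le-\,(g_s-a)\,(g_s+b)+C\,\min\{e^{-\tau},e^{-\sigma|s|}\}\,.
\]
Also $g_s\to a$ at $-\infty$ and $g_s\to-\,b$ at $+\infty$. We integrate the inequality over each component of $\{g_s>a\}$ and of $\{g_s<-\,b\}$. This gives
\begin{equation}\label{g}
g_{ss}\le C\quad\mbox{and}\quad\int_\R\big[(g_s-a)_++(-\,b-g_s)_+\big]\,ds\le C\,\tau\,e^{-\tau}\,.
\end{equation}
For integers $j$, set $\varepsilon_j=e^{-\eta j}$ and $\delta_j=\sqrt{\varepsilon_j}$. We decrease $\eta$ so that, for large $j$ and all $\tau\ge j-1$, the integral in~\eqref{g} is at most $\varepsilon_j/2$ and
\begin{equation}\label{close}
\big|\log(z/Z_\lambda)-F_\lambda\big|\le\varepsilon_j\,.
\end{equation}
From now on $j$ is large. How large does not depend on $\lambda$.

\subsubsection*{$\bullet$ Propagation over a bounded time}

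\begin{Lem}\label{Lem:Sturm}
There is a constant $C_1$, independent of $j$ and $\lambda$, such that if $j-1\le\tau_1\le\tau_2\le\tau_1+2$ and $\dd_\lambda(\tau_1)\le\varepsilon_j$, then $\dd_\lambda(\tau_2)\le C_1\,\varepsilon_j$.
\end{Lem}

\begin{proof}
Let $r(\tau)=2\,\varepsilon_j\,e^{C'(\tau-\tau_1)}$. Since $|\LL Z_\lambda|\le C\,Z_\lambda^p$, we can fix $C'$ so that $e^rZ_\lambda$ is a supersolution and $e^{-r}Z_\lambda$ is a subsolution of~\eqref{Z} on $[\tau_1,\tau_2]$. Put $C_1=1+2\,e^{2C'}$, and suppose that
\[
F_\lambda(\tau_2,s)<-\,C_1\,\varepsilon_j\quad\mbox{and}\quad F_\lambda(\tau_2,s')>C_1\,\varepsilon_j\quad\mbox{with }s<s'\,.
\]
Fix $\omega$. By~\eqref{close}, the point $(\tau_2,s,\omega)$ lies in $\{z<e^{-r}Z_\lambda\}$, and $(\tau_2,s',\omega)$ lies in $\{z>e^rZ_\lambda\}$. By~\eqref{MP}, each connected component of these subsets of $[\tau_1,\tau_2]\times\Cy$ meets $\{\tau=\tau_1\}$. Join each of the two points to $\{\tau=\tau_1\}$ by a path in its component, and project both paths to the $(\tau,s)$ plane.

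By~\eqref{close}, $F_\lambda<-\,\varepsilon_j$ on the first projection and $F_\lambda>\varepsilon_j$ on the second, so they are disjoint. Two disjoint paths crossing a strip have their endpoints in the same order on both sides. Thus $\dd_\lambda(\tau_1)>\varepsilon_j$, a contradiction.
\end{proof}

\subsubsection*{$\bullet$ Recovering the loss}

Lemma~\ref{Lem:Sturm} loses a factor $C_1$ at each step. The loss can be recovered at times when zero is far from being a critical value of $F_\lambda$.

Partition $\R$ into unit intervals $J$. For $\tau\in[j,j+1]$ and $\lambda\in J$, let $s_\pm=\cc\,j+\inf J\pm C_2\,j$. By Lemma~\ref{Lem:Pulse} and~\eqref{g}, we can fix $C_2$ so large that
\begin{equation}\label{mono}
F_\lambda(s')\le F_\lambda(s)+\varepsilon_j\ \mbox{ if }s<s'\le s_-\,,\qquad F_\lambda(s')\ge F_\lambda(s)-\varepsilon_j\ \mbox{ if }s_+\le s<s'\,.
\end{equation}
The \emph{marked points} are $\pm\infty$, $s_\pm$ and the critical points of $F_\lambda(\tau,\cdot)$ in $[s_-,s_+]$. We say that $\tau\in[j,j+1]$ is \emph{regular} for $\lambda$ if $|F_\lambda(\tau,\cdot)|>\delta_j$ at all marked points.

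\begin{Lem}\label{Lem:Reg}
If $\tau\in[j,j+1]$ is regular for $\lambda$ and $\dd_\lambda(\tau)\le\delta_j$, then $\dd_\lambda(\tau)\le\varepsilon_j$ and $F_\lambda(\tau,+\infty)<0$.
\end{Lem}

\begin{proof}
Between consecutive marked points, $F_\lambda$ is monotone or satisfies~\eqref{mono}. So any point where $|F_\lambda|>\varepsilon_j$ can be slid to a marked point without crossing a zero of $F_\lambda$. Hence $\dd_\lambda>\varepsilon_j$ would imply $\dd_\lambda>\delta_j$.

If $F_\lambda>\delta_j$ at all marked points, then $F_\lambda>\delta_j-\varepsilon_j$ everywhere. This contradicts~\eqref{close} and Lemma~\ref{Lem:Cross}. So $F_\lambda<-\,\delta_j$ at some marked point. Since $\dd_\lambda\le\delta_j$, this excludes $F_\lambda(+\infty)>\delta_j$.
\end{proof}

The next lemma is a quantitative form of Sard's theorem. Let $\mathcal B_j$ be the set of those $\lambda$ for which no time in $[j,j+1]$ is regular.

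\begin{Lem}\label{Lem:Sard}
We have $|\mathcal B_j\cap J|\le C\,\delta_j^{1/8}$, with $C$ independent of $j$ and $J$.
\end{Lem}

\begin{proof}
By Fubini's theorem, it suffices to bound the area of the set of non-regular pairs $(\tau,\lambda)$ in $[j,j+1]\times J$. Let $k=\delta_j^{1/4}$, and let $\hat s=s_*+\cc\,\tau+\lambda$ be the position of the peak of $Z_\lambda$. The derivative $\partial_\lambda F_\lambda=\Gamma'(s-\cc\,\tau-\lambda)$ has the sign of $\hat s-s$, and its modulus is at least $c\,\min\{1,|s-\hat s|\}$. Hence the marked points $\pm\infty$ and $s_\pm$ contribute an area $O(\delta_j)$. It remains to consider critical points $s$ at which $|F_\lambda|\le\delta_j$.

\step1 \emph{Critical points with $|s-\hat s|\ge k$.} Fix $\tau$, and cover $[s_-,s_+]$ by $C\,j\,\delta_j^{-1/2}$ intervals of length $\delta_j^{1/2}$. Let $s_1$, $s_2$ be such critical points for $\lambda_1$, $\lambda_2$. Assume that they lie in the same interval and on the same side of their peaks. Since $\partial_s^2F_\lambda\le C$, we have $F_{\lambda_1}(s_2)\le C\,\delta_j$ and $F_{\lambda_2}(s_1)\le C\,\delta_j$. Therefore
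\[
F_{\lambda_1}(s_2)-F_{\lambda_2}(s_2)\le C\,\delta_j\quad\mbox{and}\quad F_{\lambda_2}(s_1)-F_{\lambda_1}(s_1)\le C\,\delta_j\,.
\]
For $s\in\{s_1,s_2\}$ and $\lambda$ between $\lambda_1$ and $\lambda_2$, the derivative $\partial_\lambda F_\lambda$ has one sign and modulus at least $c\,k$. So $|\lambda_1-\lambda_2|\le C\,\delta_j/k$. Summing over the intervals, we obtain an area $O(j\,\delta_j^{1/4})$.

\step2 \emph{Critical points with $|s-\hat s|<k$.} Since $F_\lambda$ is Lipschitz in $s$, in this case
\begin{equation}\label{peak}
|\bar z(\tau,\hat s)-Z(s_*)|\le C\,k\,.
\end{equation}
The map $(\tau,\lambda)\mapsto(\tau,\hat s)$ preserves area, and its image lies in a box of bounded size.

By Corollary~\ref{Cor:Sym}, $z$ is bounded and Lipschitz in space. The weak form of~\eqref{Z} then makes it uniformly continuous in time. So~\eqref{Z} is uniformly parabolic in a neighbourhood of fixed size of any point where~\eqref{peak} holds, and all derivatives of $z$ are bounded there. Averaging~\eqref{Z}, we find at such a point
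\[
p\,\bar z^{p-1}\,\bar z_\tau-\bar z_{ss}-(b-a)\,\bar z_s=K\,Z(s_*)^p-a\,b\,Z(s_*)+O(k)=-\,Z''(s_*)+O(k)\ge c\,.
\]
Cover the box by a bounded number of small squares. On each square that meets the set~\eqref{peak}, one of $|\bar z_\tau|$, $|\bar z_s|$, $|\bar z_{ss}|$ is bounded below by a positive constant. The slices of the set in the corresponding direction have length $O(\sqrt k)$. Its area is therefore $O(\delta_j^{1/8})$.
\end{proof}

Since $C_1\,\varepsilon_j\le\delta_{j+1}$, we can apply Lemmas~\ref{Lem:Sturm} and~\ref{Lem:Reg} alternately. This gives the following.

\begin{Cor}\label{Cor:Prop}
Let $j_0$ be large and $\lambda\notin\bigcup_{j\ge j_0}\mathcal B_j$. Assume that $\dd_\lambda(\tau)\le\varepsilon_{j_0}$ for some $\tau\in[j_0-1,j_0]$. Then $\limsup_{\tau\to\infty}\dd_\lambda(\tau)\le0$, and each interval $[j,j+1]$ with $j\ge j_0$ contains a time $\tau_j$ such that $F_\lambda(\tau_j,+\infty)<0$.
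\end{Cor}

By Lemma~\ref{Lem:Sard}, if $j_0$ is large, then every $J$ contains a $\lambda$ outside $\bigcup_{j\ge j_0}\mathcal B_j$. Moreover, almost every $\lambda$ belongs to only finitely many $\mathcal B_j$.

\subsubsection*{$\bullet$ Convergence}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
\step1 \emph{Two-sided bounds up to extinction.} Fix a large $j_0$ and consider the time $\tau=j_0$. For $\lambda\in J$ and $s\ge s_-$ we have $z\le C\,e^{-bs}$ and $Z_\lambda\ge c\,e^{-b(s-\lambda)}$, with constants that depend on $j_0$ but not on $J$. If $J$ is far enough to the right, then $F_\lambda<0$ on $[s_-,\infty)$, and~\eqref{mono} gives $\dd_\lambda(j_0)\le\varepsilon_{j_0}$. So Corollary~\ref{Cor:Prop} applies to some $\lambda=\lambda_+$.

By~\eqref{g}, the function $g+b\,s$ is nondecreasing up to an error $\varepsilon_j$. The inequality $F_{\lambda_+}(\tau_j,+\infty)<0$ thus yields $z\le C\,e^{-b(s-\cc\tau)}$ at the times $\tau_j$. The bound extends to all large $\tau$, because $e^{-bs}$ is a stationary solution of~\eqref{V}. The reflected argument gives $z\le C\,e^{a(s-\cc\tau)}$.

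Since $\sup z\ge z_*$, the maximum of $z$ is attained at a bounded distance from $\{s=\cc\,\tau\}$. Starting from there and using~\eqref{g} in both directions, we obtain the matching lower bounds. Hence
\begin{equation}\label{GHP}
c\,E(s-\cc\,\tau)\le z(\tau,s,\omega)\le C\,E(s-\cc\,\tau)\quad\mbox{for all large }\tau\,.
\end{equation}

\step2 \emph{Choice of $\lambda$.} Let $\mathcal A=\{\lambda:\limsup_{\tau\to\infty}\dd_\lambda(\tau)\le0\}$. This set contains $\lambda_+$, and it is closed because $|\partial_\lambda F_\lambda|\le C$. It is bounded below: for very negative $\lambda$, \eqref{GHP} gives $F_\lambda(-\infty)<-1$ and $F_\lambda(+\infty)>1$. Let $\lambda_*=\min\mathcal A$. We claim that $F_{\lambda_*}(\tau,\cdot)\to0$ uniformly. By~\eqref{close}, this is~\eqref{CRE}.

Suppose instead that $\|F_{\lambda_*}(\tau^i,\cdot)\|_\infty\ge c$ along a sequence $\tau^i\to\infty$, and let
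\[
z_i(\tau,s,\omega)=z(\tau^i+\tau,\,s+\cc\,\tau^i+\lambda_*,\,\omega)\,.
\]
By~\eqref{GHP}, Proposition~\ref{Prop:Ends} and Corollary~\ref{Cor:Sym}, a subsequence converges to a solution $z_\infty(\tau,s)$ of~\eqref{Z}. The convergence holds in $C^2_{\rm loc}$, and also uniformly in relative error on $[-2,1]\times\Cy$. The difference $h=z_\infty-Z_0$ solves a linear equation
\[
p\,z_\infty^{p-1}\,h_\tau=\LL h+V\,h\,,\qquad|V|\le C\,z_\infty^{p-1}\,.
\]
We have $h(0,\cdot)\not\equiv0$, and so $h(-1,\cdot)\not\equiv0$. Since $\lambda_*\in\mathcal A$, at no time does $h$ pass from negative to positive values as $s$ increases.

\step3 \emph{Strictness.} Suppose that $h(-1,\cdot)$ has one sign. The strong maximum principle, together with Lemma~\ref{Lem:Hopf} at both ends, gives $|h(0,\cdot)|\ge c\,Z$. This contradicts Lemma~\ref{Lem:Cross} for large~$i$.

Hence there are $s_1<s_2$ such that $h(\tau,s_1)>0>h(\tau,s_2)$ for $\tau$ near $-1$. For these times, $h\ge0$ on $\{s\le s_1\}$ and $h\le0$ on $\{s\ge s_2\}$. We now use Angenent's theorem~\cite{Ang}: a solution of a one-dimensional linear parabolic equation with smooth coefficients, which does not vanish at the endpoints of a compact interval, has only simple zeros there except at a discrete set of times. So at some time $\tau'$ slightly larger than $-1$, the function $h$ has exactly one zero in $[s_1,s_2]$, and this zero is simple. By Lemma~\ref{Lem:Hopf} we also have $|h(\tau',\cdot)|\ge c\,Z_0(\tau',\cdot)$ outside $[s_1,s_2]$.

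These properties are stable under the convergence of Step~2 and under small translations of $Z_0$. Thus $\dd_\lambda(\tau^i+\tau')\le0$ for all $\lambda$ in a neighbourhood of $\lambda_*$ and all large $i$. Choose $\lambda<\lambda_*$ in this neighbourhood that belongs to only finitely many $\mathcal B_j$. Corollary~\ref{Cor:Prop} gives $\lambda\in\mathcal A$, which contradicts the definition of $\lambda_*$.
\end{proof}

\section{Additional results and comments}\label{Sec:Add}

\subsection{Symmetry breaking}

The argument below is a dynamical version of the linear instability found by Felli and Schneider~\cite{FS}.

\begin{proof}[Proof of Theorem~\ref{Thm:Break}]
\step1 \emph{The threshold.} Let $\varrho=p\,Z^{p-1}$. The linearization of~\eqref{ODE} is
\[
\LL_0h=h''+(b-a)\,h'-a\,b\,h+K\varrho\,h+\cc\,(\varrho\,h)'\,.
\]
This operator is self-adjoint in $\mathrm L^2(\R,\mathsf w\,ds)$, where $\mathsf w=\exp\big((b-a)\,s+\cc\int_0^s\varrho\big)$. Its essential spectrum is $(-\infty,-(a+b)^2/4]$. The function $Z'$ lies in its kernel and changes sign. The largest eigenvalue is therefore positive. By scaling, it has the form $\alpha^2\Lambda$ with $\Lambda=\Lambda(n,m)>0$. We set
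\[
\al(m)=\sqrt{(d-1)/\Lambda}\,.
\]
If $m=m_s$, then $Z$ is, after a translation, a multiple of $\cosh(\alpha s)^{-\theta}$, and the positive eigenfunction is $\cosh(\alpha s)^{-\theta-1}$. This gives $\Lambda=(\theta+1)^2-\theta^2=n-1$, that is, $\al(m_s)=\aFS$. In general, $\alpha^2\Lambda$ is a supremum of Rayleigh quotients over compactly supported functions. The last assertion of Lemma~\ref{Lem:Pulse} then shows that $\liminf_{m\to m_s^+}\Lambda\ge n-1$.

\step2 \emph{Growth of the odd part.} Let $\psi$ be the product of $\mathsf w$ and the positive eigenfunction. Then $\LL_0^*\psi=\alpha^2\Lambda\,\psi$, where the adjoint is taken with respect to $ds$. Moreover, $\psi$ decays exponentially at both ends, and $|\psi'|\le C\,\psi$.

Assume that $\alpha>\al(m)$ and that~\eqref{CRE} holds. By comparison on $\{\omega_1>0\}$ and the strong maximum principle, $z(\tau,s,\omega)>z(\tau,s,\bar\omega)$ for $\omega_1>0$. Hence the functions
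\[
h(\tau,s)=\int_{\Sp}z(\tau,s+\cc\,\tau+\lambda,\omega)\,\omega_1\,d\omega\,,\qquad k(\tau,s)=\int_{\Sp}z^p(\tau,s+\cc\,\tau+\lambda,\omega)\,\omega_1\,d\omega
\]
are positive. Pairing $\omega$ with $\bar\omega$ and using the mean value theorem, we get $k=(1+o(1))\,\varrho\,h$ as $\tau\to\infty$, uniformly in $s$. By~\eqref{Z},
\[
k_\tau=h_{ss}+(b-a)\,h_s-(a\,b+d-1)\,h+K\,k+\cc\,k_s\,.
\]
For large $\tau$ it follows that
\[
\frac d{d\tau}\int_\R k\,\psi=\big(\alpha^2\Lambda-d+1\big)\int_\R h\,\psi+\int_\R(k-\varrho\,h)\,(K\,\psi-\cc\,\psi')\ge c\int_\R k\,\psi>0\,.
\]
So $\int_\R k\,\psi$ grows exponentially. This is impossible, since $k$ is bounded.
\end{proof}

\subsection{Rigidity of self-similar solutions}

\begin{Cor}\label{Cor:Rigid}
Assume~\eqref{param}, $\frac{d-2}{d+2}<m<m_c$ and $\alpha<\as(m)$. Let $\Phi(s-\cc'\tau,\omega)$ solve~\eqref{Z} for some $\cc'\in\R$, with $\Phi\asymp E$. Then $\cc'=\cc$, and $\Phi$ is a translate of $Z$.
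\end{Cor}

\begin{proof}
The solution is bounded, so Proposition~\ref{Prop:Two} applies with some $\eta>0$. Letting $\tau\to\infty$ in~\eqref{Two} shows that $\Phi$ does not depend on $\omega$. We conclude by Lemma~\ref{Lem:Pulse}.
\end{proof}

For $m=m_s$ and $\cc'=0$, the equation for $\Phi$ is
\[
-\,\Phi_{ss}-\Delta_\omega\Phi+a^2\,\Phi=K\,\Phi^p\,,
\]
the Euler--Lagrange equation of the critical Caffarelli--Kohn--Nirenberg inequality. The condition $\alpha<\aFS$ reads $a^2<\frac{4\,(d-1)}{(p-1)(p+3)}$. Positive solutions that vanish at both ends satisfy $\Phi\asymp E$, by comparison with exponentials. Corollary~\ref{Cor:Rigid} thus recovers the rigidity theorem of~\cite{DEL} for $d\ge3$, off the Felli--Schneider curve, without any integral identity. For $\cc'\ne0$ it applies to an equation which has no known variational structure.

\subsection{Concluding remarks}

Corollary~\ref{Cor:FS} identifies the weights for which extinction is radial for all $m\in(m_s,m_c)$. For a single exponent $m\ne m_s$, our results leave open the interval $\as(m)\le\alpha\le\al(m)$. For $m=m_s$ this interval reduces to the point $\alpha=\aFS$, where no $c_0>0$ is available in~\eqref{slack}.

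Theorem~\ref{Thm:Main} does not cover $m\le\frac{d-2}{d+2}$. The restriction $d\ge3$ enters through the inequality $2\,\vartheta\ge1+2\,\mu$ in~\eqref{rel}, and $d=2$ would require a further correction to~\eqref{G}.

Finally, Corollary~\ref{Cor:Sym} shows that the angular oscillation of $\log u$ is $O((T-t)^\eta)$, but we have not determined the rate in~\eqref{CRE}. By analogy with~\cite{BDMN2}, one expects it to be given by the spectral gap of the linearization around $Z$.

\appendix
\section*{Appendix. H\"older regularity at the origin and at infinity}

By reflection it suffices to treat the end $s\to+\infty$. Let $\sigma_+=(p-1)\,b$ and
\[
\mathcal M=\partial_s^2-(a+b)\,\partial_s+\Delta_\omega\,,\quad\mbox{so that}\quad\LL(e^{-bs}\psi)=e^{-bs}\,\mathcal M\psi\,.
\]

\begin{Lem}\label{Lem:Barrier}
Let $\psi\ge0$ satisfy $\varrho\,\psi_t\ge\mathcal M\psi$ for $0\le t\le4\,L$ and $s\ge s_0$, where
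\[
0<\varrho\le L\,\sigma_+\,(\sigma_++a+b)\,e^{-\sigma_+(s-s_0)}\,.
\]
If $\psi\ge1$ on $\{s=s_0\}$, then $\psi\ge1/2$ for $3\,L\le t\le4\,L$ and all $s\ge s_0$.
\end{Lem}

\begin{proof}
For every $\iota>0$, the function
\[
\frac1{4L}\,\Big(t-L+L\,e^{-\sigma_+(s-s_0)}\Big)-\iota\,e^{(a+b)s}
\]
is a subsolution. It lies below $\psi$ at $t=0$, at $s=s_0$ and for large $s$. Apply the maximum principle and let $\iota\to0$.
\end{proof}

\begin{Lem}\label{Lem:Hopf}
Let $h\ge0$ solve $p\,z^{p-1}h_\tau=\LL h+V\,h$ on $[\tau_1,\tau_2]\times\{s\ge s_1\}$, where $\tau_1<\tau_2$, $z\asymp E$ and $|V|\le C\,z^{p-1}$. If $h>0$ on $\{s=s_1\}$ for $\tau>\tau_1$, then $h(\tau_2,\cdot)\ge c\,e^{-bs}$ on $\{s\ge s_1\}$.
\end{Lem}

\begin{proof}
By the strong maximum principle, $h>0$ for $\tau>\tau_1$. For large $C'$, the function $\psi=e^{C'\tau+bs}\,h$ satisfies $p\,z^{p-1}\psi_\tau\ge\mathcal M\psi$. Apply Lemma~\ref{Lem:Barrier} to a multiple of $\psi$ on the second half of $[\tau_1,\tau_2]$, with $s_0$ large.
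\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Ends}]
For $s\ge0$, the function $\psi=e^{bs}\,v$ lies between $C_0^{-1}$ and $C_0$ and solves
\[
p\,\psi^{p-1}\,e^{-\sigma_+s}\,\psi_t=\mathcal M\psi\,.
\]
Fix $t_1\in I'$, and choose $L$ such that $p\,C_0^{p-1}\le L\,\sigma_+\,(\sigma_++a+b)$. For large $j$, let
\[
Q_j=\big\{t_1-6\,L\,e^{-\sigma_+j}\le t\le t_1\,,\ s\ge j\big\}\,.
\]
The change of variables $(t,s)\mapsto(e^{\sigma_+j}(t-t_1),s-j)$ preserves the equation and maps $Q_j$ onto $Q=\{-6\,L\le t\le0,\ s\ge0\}$. On $Q\cap\{s\le2\}$ the equation is uniformly parabolic.

One of the two nonnegative solutions $\psi-\inf_Q\psi$ and $\sup_Q\psi-\psi$ of the linear equation is at least $\frac12\osc_Q\psi$ at a given point of $\{t=-5\,L,\ s=1\}$. By the Harnack inequality of Krylov and Safonov~\cite{KS}, it is at least $c\,\osc_Q\psi$ on $\{-4\,L\le t\le0,\ s=1\}$. By Lemma~\ref{Lem:Barrier}, it is then at least $\frac c2\osc_Q\psi$ on $\{-L\le t\le0,\ s\ge1\}$.

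Fix $j_1\ge1$ with $6\,e^{-\sigma_+j_1}\le1$. We have shown that
\[
\osc_{Q_{j+j_1}}\psi\le\Big(1-\frac c2\Big)\osc_{Q_j}\psi\,,
\]
so $\osc_{Q_j}\psi$ decays exponentially in $j$. The interior H\"older and Schauder estimates in $Q$ bound the first and second derivatives of $\psi$ in $(s,\omega)$, at $t=t_1$ and $s=j+1$, by $C\osc_{Q_j}\psi$. All assertions follow from this and from interior regularity on compact subsets of $\Cy$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{Ang} S.~Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{BC} Ph.~B\'enilan and M.~G.~Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

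\bibitem{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.~L.~V\'azquez, \emph{Asymptotics of the fast diffusion equation via entropy estimates}, Arch. Ration. Mech. Anal. \textbf{191} (2009), 347--385.

\bibitem{BDMN1} M.~Bonforte, J.~Dolbeault, M.~Muratori and B.~Nazaret, \emph{Weighted fast diffusion equations (Part I): Sharp asymptotic rates without symmetry and symmetry breaking in Caffarelli--Kohn--Nirenberg inequalities}, Kinet. Relat. Models \textbf{10} (2017), 33--59.

\bibitem{BDMN2} M.~Bonforte, J.~Dolbeault, M.~Muratori and B.~Nazaret, \emph{Weighted fast diffusion equations (Part II): Sharp asymptotic rates of convergence in relative error by entropy methods}, Kinet. Relat. Models \textbf{10} (2017), 61--91.

\bibitem{BS1} M.~Bonforte and N.~Simonov, \emph{Quantitative a priori estimates for fast diffusion equations with Caffarelli--Kohn--Nirenberg weights. Harnack inequalities and H\"older continuity}, Adv. Math. \textbf{345} (2019), 1075--1161.

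\bibitem{BS2} M.~Bonforte and N.~Simonov, \emph{Fine properties of solutions to the Cauchy problem for a fast diffusion equation with Caffarelli--Kohn--Nirenberg weights}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40} (2023), 1--59.

\bibitem{CW} F.~Catrina and Z.-Q.~Wang, \emph{On the Caffarelli--Kohn--Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. \textbf{54} (2001), 229--258.

\bibitem{CC} K.~S.~Chou and C.~W.~Chu, \emph{On the best constant for a weighted Sobolev--Hardy inequality}, J. London Math. Soc. \textbf{48} (1993), 137--151.

\bibitem{DS} P.~Daskalopoulos and N.~Sesum, \emph{On the extinction profile of solutions to fast diffusion}, J. Reine Angew. Math. \textbf{622} (2008), 95--119.

\bibitem{dPS} M.~del Pino and M.~S\'aez, \emph{On the extinction profile for solutions of $u_t=\Delta u^{(N-2)/(N+2)}$}, Indiana Univ. Math. J. \textbf{50} (2001), 611--628.

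\bibitem{DGV} E.~DiBenedetto, U.~Gianazza and V.~Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, 2012.

\bibitem{DEL} J.~Dolbeault, M.~J.~Esteban and M.~Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. \textbf{206} (2016), 397--440.

\bibitem{DELM} J.~Dolbeault, M.~J.~Esteban, M.~Loss and M.~Muratori, \emph{Symmetry for extremal functions in subcritical Caffarelli--Kohn--Nirenberg inequalities}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 133--154.

\bibitem{FLZ} S.~Fan, G.-D.~Li and J.~Zhang, \emph{Symmetry and symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality}, preprint, arXiv:2611.38792.

\bibitem{FS} V.~Felli and M.~Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, J. Differential Equations \textbf{191} (2003), 121--142.

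\bibitem{GP} V.~A.~Galaktionov and L.~A.~Peletier, \emph{Asymptotic behaviour near finite-time extinction for the fast diffusion equation}, Arch. Rational Mech. Anal. \textbf{139} (1997), 83--98.

\bibitem{HP} M.~A.~Herrero and M.~Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. \textbf{291} (1985), 145--158.

\bibitem{IMS} R.~G.~Iagar, A.~I.~Mu\~noz and A.~S\'anchez, \emph{Extinction and non-extinction profiles for the sub-critical fast diffusion equation with weighted source}, Nonlinear Anal. \textbf{255} (2025); arXiv:2302.09641.

\bibitem{IL} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{King} J.~R.~King, \emph{Self-similar behaviour for the equation of fast nonlinear diffusion}, Phil. Trans. Roy. Soc. London A \textbf{343} (1993), 337--375.

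\bibitem{KY} T.~K\"onig and M.~Yu, \emph{Sharp extinction rates for positive solutions of fast diffusion equations}, preprint, arXiv:2411.04783.

\bibitem{KS} N.~V.~Krylov and M.~V.~Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem{PZ} M.~A.~Peletier and H.~Zhang, \emph{Self-similar solutions of a fast diffusion equation that do not conserve mass}, Differential Integral Equations \textbf{8} (1995), 2045--2064.

\bibitem{Vaz} J.~L.~V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford Univ. Press, 2006.

\bibitem{Ye} R.~Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. \textbf{39} (1994), 35--50.

\end{thebibliography}

\end{document}
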